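\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\calP}{\mathcal P}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calT}{\mathcal T}
\newcommand{\calC}{\mathcal C}
\DeclareMathOperator{\sgn}{sgn}

\title{Tiling the Plane by Few Polygons\\ with Few Repeated Side Lengths is Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all fixed $k$ and $m$, we show that the following problem has a polynomial-time algorithm: given $k$ simple polygons, none having more than $m$ sides of the same length, decide whether they tile the plane. The polygons may have any number of sides, and the tiling need not be edge-to-edge. The result holds for translations alone, with rotations, and with rotations and reflections. Dropping either bound makes the problem undecidable in general. For a single polygon, with no restriction on its side lengths, the same counting argument shows that an edge-to-edge tiling leaves room for at most three independent asymmetric edge shapes.
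\end{abstract}

\section{Introduction}\label{sec:intro}

Fix a number $k$. Is there an algorithm that takes $k$ simple polygons (\defn{prototiles}) and reports whether copies of them cover the plane without gaps or overlaps? When there is none, which feature of the polygons is responsible? In this paper, we show that undecidability requires some side length to be repeated an unbounded number of times.

Table~\ref{tab:related} summarizes what is known. With unboundedly many prototiles, polygons can simulate Wang tiles, so the problem is undecidable \cite{Berger,Golomb}. A bounded number of sides per polygon suffices for this. Ollinger \cite{Ollinger} obtained undecidability for five prototiles with rotations. Demaine and Langerman \cite{DL3} lowered this number to three, and Stade \cite{Stade} lowered it to two, or four under translations alone. One prototile suffices in 3D \cite{DLcube}. If tiles may be disconnected, then in the plane one suffices with rotations \cite{DLdisc} and two suffice under translations \cite{YS}.

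Algorithms are much scarcer. They are known for one polygon under translations \cite{BN,GBN} and for one convex polygon \cite{Rao}. The remaining cases are one simple polygon with rotations, and two or three under translations \cite{Stade,DLdisc}. We give an algorithm for all of these cases, and for every other fixed $k$, when side lengths have bounded multiplicity.

\begin{table}[ht]
\centering\small
\begin{tabular}{ccccc}
\toprule
& \multicolumn{2}{c}{\textbf{Translations only}}
& \multicolumn{2}{c}{\textbf{With rotations (and reflections)}}\\
Prototiles & any $m$ & fixed $m$ & any $m$ & fixed $m$\\
\midrule
$1$ & decidable \cite{BN,GBN} & \textbf{P} & open & \textbf{P}\\
$2$ or $3$ & open & \textbf{P} & undecidable \cite{Stade,DL3} & \textbf{P}\\
fixed $k\ge4$ & undecidable \cite{Stade} & \textbf{P} & undecidable & \textbf{P}\\
unbounded & undecidable & undecidable & undecidable & undecidable\\
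\bottomrule
\end{tabular}
\caption{Tiling the plane by simple polygons, each having at most $m$ sides of any one length. Entries marked \textbf{P} (polynomial time) follow from Theorem~\ref{thm:main}. The last row follows from Wang tiling \cite{Berger}.}
\label{tab:related}
\end{table}

\begin{theorem}\label{thm:main}
Fix $k$ and $m$, and allow either translations, or translations and rotations, or all Euclidean motions. There is a polynomial-time algorithm that decides whether $k$ given simple polygons with rational vertices, each having at most $m$ sides of any one length, tile the plane.
\end{theorem}

A \defn{side} here is a maximal straight piece of the boundary. Nothing is assumed about the number of sides, the angles, or the relative sizes of the polygons. For example, the theorem applies to ordinary polyominoes, however thin or winding, whose side lengths have bounded multiplicity. It also applies to all polygons with at most $m$ sides.

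We actually prove that the tileable inputs, even those with real coordinates, fall into finitely many \emph{types} (Theorem~\ref{thm:types}). A type is given by congruences between boundary arcs and linear equations on angles and side lengths. The closest earlier result that we know is Rao's theorem that the convex pentagons that tile form fifteen types \cite{Rao}. Unlike Rao's proof, ours does not produce the list. So it shows that an algorithm exists for each $k$ and $m$ without exhibiting it.

For one prototile, our counting gives explicit constants and needs no bound on repetitions. An isohedral tile has at most three edges that can be drawn freely and independently \cite{HK,GS}. The same limit holds for every edge-to-edge monotile, including the aperiodic ones.

\begin{theorem}\label{thm:three}
Suppose that congruent copies of a simple polygon $P$ tile the plane edge-to-edge, where corners of angle $\pi$ are permitted. Then the boundary of $P$ can be cut at corners into arcs so that
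\begin{enumerate}[label=(\alph*),nosep]
\item in some tiling by $P$, every arc of every tile coincides with an arc of one neighbor; and
\item $\sum_\gamma 1/|\mathrm{Sym}(\gamma)|\le3$, where $\gamma$ ranges over the congruence classes of arcs and $\mathrm{Sym}(\gamma)$ is the group of isometries preserving $\gamma$.
\end{enumerate}
In particular, at most three of the classes are asymmetric, and at most six are not straight.
\end{theorem}

Neither theorem settles decidability for one unrestricted polygon. See Section~\ref{sec:open}.

\section{Proof Overview}\label{sec:overview}

Call a type \defn{sound} if every list of polygons of that type tiles the plane. It suffices to show that any infinite sequence of tileable inputs has infinitely many members of one sound type. We choose a tiling for each input and proceed in five steps.

\begin{enumerate}
\item Where two tiles stop following each other, the left one turns away to the left of the right one. This monotonicity expresses the frequency of such events as an integer combination of the tile frequencies (Section~\ref{sec:count}). The argument refines the bump-and-dent count used in Heesch's problem \cite{Mann}. It was suggested by the fact that an immersed surface's boundary determines its degree function, as used by Calegari \cite{Calegari}.

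\item Integrality leaves only boundedly many long contacts that occur often. Hence nearly all tiles are \emph{good}: outside these long contacts, they show only a bounded set of sides.

\item A rare bad tile might still touch many good tiles. We exclude this using planarity and the bound on repeated lengths.

\item Points where very many tiles meet are negligible. Here we use frequencies of vertex figures and linear relations among angles, in the spirit of Rao \cite{Rao}.

\item The tilings now converge to a combinatorial pattern that imposes only finitely many independent conditions. Any polygons satisfying them can be glued according to the pattern, and the resulting flat surface unfolds to the plane. This last device is standard; see, for example, \cite[Lemma~2.3]{Spectre}.
\end{enumerate}

Steps 2--5 occupy Section~\ref{sec:types}. Section~\ref{sec:three} proves Theorem~\ref{thm:three}.

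\section{Counting Sides}\label{sec:count}

If reflections are allowed, we add the mirror images to the list of prototiles and forbid reflections. So the group $G$ of allowed motions consists of either the translations or the orientation-preserving motions. Two sides are \defn{alike} if some motion in $G$ carries one onto the other. Let $\calC_M$ be the family of lists of at most $M$ simple polygons in which every class of alike sides has at most $M$ members. The inputs of Theorem~\ref{thm:main} lie in $\calC_{2km}$. Until Section~\ref{sec:three}, no corner has angle $\pi$.

\subsection{Fans, Walls, and Seams}

Consider a tiling. For each tile we fix a motion from its prototile, which labels its sides and corners. A \defn{branch point} is a point lying on three or more tiles.

The tile corners at a point form a \defn{fan}. If the point is interior to a side of some tile, the fan is \defn{open}: it is a linear sequence of at least two corners with total angle $\pi$. Otherwise the fan is \defn{closed}: it is a cyclic sequence with total angle $2\pi$.

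Two sides overlap if they share a segment of positive length. A \defn{wall} is a connected component of sides under this relation. It lies along a line, and on each of its two banks the sides form a \defn{row}. Consecutive sides in a row are the two outermost sides of an open fan. At an end of the wall, both rows end at corners that are consecutive in a fan. Distinct walls have disjoint relative interiors.

A \defn{match} is a wall consisting of just two sides, which therefore coincide. A \defn{seam} is a maximal chain of consecutive matches between two tiles with no branch point in its interior. We direct a match or seam by choosing which tile is on the left. Its \defn{kind} records the prototile sides that it uses. Any one match fixes the relative position of its two tiles, so it determines the kind of its whole seam.

\subsection{Frequencies}

Fix a nonprincipal ultrafilter on the positive integers. Limits over $R$ or $n$ are taken along it, and ``almost all'' refers to it. The \defn{frequency} of a family of objects in a tiling is the limit of their number in the disc of radius $R$ about the origin, divided by the number of tiles in that disc. The disc contains $\Theta(R^2)$ tiles, and only $O(R)$ tiles lie within a fixed distance of its boundary. So double counting is valid for frequencies.

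\begin{lemma}\label{lem:euler}
Branch points have frequency at most $2$, and incidences between tiles and branch points have frequency at most $6$. A tile with $b$ branch points has at most $b$ seams and at most $2b$ unmatched sides.
\end{lemma}

\begin{proof}
The exterior angles of a tile sum to $2\pi$. Those at a point on $d$ tiles sum to $(d-2)\pi$. So the sum of $d-2$ over branch points is $2$ per tile. For $d\ge3$ we have $1\le d-2$ and $d\le3(d-2)$, which gives both frequency bounds.

The branch points cut the boundary of a tile into $b$ arcs, each shared with one neighbor. Corners interior to such an arc are corners of both tiles. Hence the arc contains at most one seam, and every unmatched side contains a branch point, possibly as an endpoint.
\end{proof}

\subsection{Itineraries}

A side $s$ of a prototile gives two \defn{darts}: $s^+$ runs counterclockwise and $s^-$ runs clockwise. Follow the boundary starting with a dart. Let $\ell_0,\ell_1,\dots$ be the side lengths met, and let $\tau_0,\tau_1,\dots\in(-\pi,\pi)$ be the left turns made at the ends of these sides. The \defn{itinerary} $I$ of the dart is the sequence of \defn{keys}
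\[
  \bigl(\sgn(\tau_i)/\ell_i,\ \tau_i\bigr),\qquad i=0,1,2,\dots.
\]
We order keys, and then itineraries, lexicographically. Because $\tau_i\ne0$, a key determines $\ell_i$ and $\tau_i$.

\begin{lemma}\label{lem:order}
Let $(s,t)$ be a match, with the tile of $s$ on the left. Then $I(s^+)>I(t^-)$. If the itineraries first differ at index $j$, then the last side of the seam has index $j$ or $j-1$.
\end{lemma}

\begin{proof}
Use primes for the data of $t^-$. While the keys agree, the two boundaries coincide and the seam continues. They cannot agree forever, because the tiles are distinct. The two sides of index $j$ start at the same point and in the same direction.

If $\ell_j<\ell'_j$, the left tile has a corner interior to a side of the right tile. This corner is convex, so $\tau_j>0$ and the left key is larger. Symmetrically, if $\ell_j>\ell'_j$, then $\tau'_j<0$ and the right key is smaller. In both cases the seam ends at index $j-1$.

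If $\ell_j=\ell'_j$, then corners of angles $\pi-\tau_j$ and $\pi+\tau'_j$ meet without overlap. As the keys differ, $\tau_j>\tau'_j$, and the seam ends at index $j$.
\end{proof}

For a finite sequence $u$ of keys, write $I\succeq u$ if the first $|u|$ terms of $I$ form a sequence that is at least $u$. A directed match $(s,t)$ \defn{straddles} $u$ if $I(s^+)\succeq u$ but $I(t^-)\not\succeq u$. For a class $F$ of alike sides, let $\sigma(F,u)$ be the frequency of directed matches in $F$ that straddle $u$. Let $\beta(F)$ be the frequency of unmatched sides in $F$, and let $\varphi_i$ be the frequency of the $i$th prototile.

\begin{lemma}\label{lem:integer}
For a tiling by a list in $\calC_M$, and any $F$ and $u$, there are integers $a_i\in[-M,M]$ such that
\[
  \Bigl|\sigma(F,u)-\sum_i a_i\varphi_i\Bigr|\le\beta(F).
\]
\end{lemma}

\begin{proof}
For a dart $x$, let $[x]$ be $1$ if $I(x)\succeq u$ and $0$ otherwise. Let $a_i$ be the sum of $[s^+]-[s^-]$ over the sides $s\in F$ of the $i$th prototile. Let $h(s,t)=h(t,s)$ be the frequency of the directed match $(s,t)$, and let $\beta(s)$ be the frequency of unmatched copies of $s$. The prototile containing $s$ has frequency $\sum_t h(s,t)+\beta(s)$. Therefore
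\[
  \sum_i a_i\varphi_i
  =\sum_{s,t\in F}h(s,t)\bigl([s^+]-[t^-]\bigr)
  +\sum_{s\in F}\beta(s)\bigl([s^+]-[s^-]\bigr).
\]
By Lemma~\ref{lem:order}, the first sum is $\sigma(F,u)$. The second has absolute value at most $\beta(F)$.
\end{proof}

\section{Finitely Many Types}\label{sec:types}

A \defn{type} specifies a number of polygons, a cyclic list of \defn{named corners} for each, and finitely many conditions of the following forms.
\begin{enumerate}[label=(T\arabic*),nosep]
\item Two consecutive named corners are joined by a single side, called a \defn{named side}.
\item A motion in $G$ carries one boundary arc between named corners onto another, reversing its direction.
\item An integer linear relation holds among $\pi$ and the angles at named corners, or among the lengths of named sides.
\item (Translations only.) Two named sides, directed counterclockwise, have the same direction, or have opposite directions.
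\end{enumerate}
A list of polygons has the type if some of its corners can be named, in cyclic order, so that the conditions hold. There are countably many types.

\begin{theorem}\label{thm:types}
For each $M$, there are finitely many sound types such that every list in $\calC_M$ that tiles the plane has one of them.
\end{theorem}

The theorem reduces to the following statement.

\begin{proposition}\label{prop:sequence}
If $\calP_1,\calP_2,\ldots\in\calC_M$ all tile the plane, then almost all of them have a common sound type.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:types} and~\ref{thm:main}]
Enumerate the sound types. If Theorem~\ref{thm:types} fails, choose a tileable $\calP_n\in\calC_M$ having none of the first $n$ of them. This sequence contradicts the proposition.

The algorithm tests the input against the resulting finite list of types. There are polynomially many ways to name a fixed number of corners. For rational vertices, conditions (T1), (T2), and (T4) need only rational arithmetic. A length relation involves a fixed number of square roots and can be tested by repeated squaring. An angle relation can be tested modulo $\pi$ by multiplying a fixed number of Gaussian rationals. A constant-precision estimate then determines the multiple of $\pi$.
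\end{proof}

For the rest of this section, fix such a sequence and a tiling $\calT_n$ by each $\calP_n$. Any datum with only finitely many possible values is constant for almost all $n$, and we treat it as constant. A family of objects in the tilings $\calT_n$ is \defn{negligible} if its frequency has limit $0$.

\subsection{Long Seams}

Let $\bar\varphi_i$ be the limit frequency of the $i$th prototile. The sums $\sum_i a_i\bar\varphi_i$ with integers $a_i\in[-M,M]$ take finitely many values. Let $2\gamma$ be the least positive one.

A kind of directed seam in $\calT_n$ is \defn{heavy} if its frequency is at least $\gamma/M^2$. By Lemma~\ref{lem:euler}, at most $6M^2/\gamma$ kinds are heavy. A seam is \defn{special} if it contains a side alike to one of the last two sides of a heavy seam. Each class of alike sides gives at most $M^2$ kinds of directed match. So there are at most $12M^4/\gamma$ kinds of special seam, a bound independent of $n$. Being special does not depend on the direction of the seam.

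\begin{lemma}\label{lem:long}
Let $e_n$ be a kind of directed seam in $\calT_n$. If its number of sides tends to infinity and it is not negligible, then it is special for almost all $n$.
\end{lemma}

\begin{proof}
Each class has at most $M$ sides, so $e_n$ meets unboundedly many classes. Lemma~\ref{lem:euler} gives $\sum_F\beta(F)\le12$. Hence we can choose a match $(s,t)$ of $e_n$ whose class $F$ has $\lim\beta(F)=0$.

Let $j$ be the first index at which $I(s^+)$ and $I(t^-)$ differ, and let $u$ consist of the first $j+1$ keys of $I(s^+)$. Then $(s,t)$ straddles $u$, so $\lim\sigma(F,u)>0$. By Lemma~\ref{lem:integer}, this limit has the form $\sum_i a_i\bar\varphi_i$, so it is at least $2\gamma$. Thus, for almost all $n$, some match $(s',t')$ in $F$ straddles $u$ and has frequency at least $\gamma/M^2$. Its seam is heavy.

Because $(s',t')$ straddles $u$, its two itineraries first differ at an index $j'\le j$, and they agree with $u$ before that index. If $j'=0$, then $s'$ is the last side of its seam, and it is alike to $s$. Otherwise, by Lemma~\ref{lem:order}, the side of index $j'-1$ is one of the last two in the heavy seam. It is alike to the side of index $j'-1$ counted from $s$, which belongs to $e_n$.
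\end{proof}

\subsection{Good Tiles}

On the prototiles of $\calP_n$, mark the endpoints of all kinds of special seam. Also mark one arbitrary corner of each prototile. The boundedly many marks cut the boundaries into \defn{stretches}. Each stretch is either \defn{short}, meaning that its number of sides is constant for almost all $n$, or \defn{long}, meaning that this number tends to infinity. Call the marks, and the corners and sides of short stretches, \defn{standard}. Let $p$ be the number of standard corners. Their cyclic orders, and the description of special seams by their endpoints, are constant.

Let $\Theta$ be the type that names the standard corners and imposes every condition (T1)--(T4) that holds for almost all $n$. Only finitely many conditions have the forms (T1), (T2), and (T4). The relations (T3) span finite-dimensional rational vector spaces, so finitely many of them imply the rest. Hence $\Theta$ is a type, and almost all $\calP_n$ have it. It remains to prove that $\Theta$ is sound.

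A tile is \defn{good} if each of its long stretches lies in one of its special seams, and \defn{bad} otherwise. On a good tile, a side is \defn{free} if it lies in no special seam, and a corner is \defn{exposed} if it is not interior to a special seam. Free sides and exposed corners are standard. If a fan contains an exposed corner, then all of its corners that belong to good tiles are exposed.

\begin{lemma}\label{lem:good}
Bad tiles are negligible.
\end{lemma}

\begin{proof}
Tiles with more than $d$ branch points have frequency at most $6/d$. So it suffices to treat tiles with at most $d$ branch points, for each fixed $d$.

Such a tile has at most $d$ seams and $2d$ unmatched sides. The set of kinds of its seams has at most $M(M+1)^{3d}$ possibilities. Indeed, choose the prototile and walk around it. The next side not yet accounted for is either unmatched, or matched in one of at most $M$ ways, each determining a whole seam.

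If the bad tiles in question are not negligible, then neither are those with one particular set of seams. On them, some long stretch is not contained in a special seam. Special seams end at marks, so no side of this stretch lies in one. Therefore one of the at most $d$ seams is not special and has unboundedly many sides. This contradicts Lemma~\ref{lem:long}.
\end{proof}

\subsection{Bad Tiles Touch Few Good Corners}

\begin{lemma}\label{lem:isolate}
Fans containing both an exposed corner and a corner of a bad tile are negligible.
\end{lemma}

\begin{proof}
Such a fan has two consecutive corners, one exposed and one on a bad tile. The wall that starts between them either belongs to a special seam or starts with a free side. The first case is negligible by Lemma~\ref{lem:good}, since a tile has boundedly many special seams. We bound the number of walls in the second case.

Fix $d\ge2$ and $n$. Let $\delta_n$ be the frequency of bad tiles, and let $\Delta$ be the largest diameter of a prototile. Take the disc $B$ of large radius $R$, containing $N$ tiles. Call the good tiles inside $B$ \defn{native}, and all other tiles \defn{foreign}. The number $b$ of foreign tiles within distance $(d+2)\Delta$ of $B$ is $(\delta_n+o(1))N$ as $R$ grows. Below, $C_d$ denotes constants that do not depend on $n$ or $R$.

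A wall is \defn{pure} if all its sides are native, and \defn{mixed} if it has both native and foreign sides. Group the native tiles into \defn{islands}, joining two tiles whenever they share a pure wall. The boundary of an island lies in mixed walls. A bounded region cannot have its boundary in two lines, so \emph{every island has sides in at least three mixed walls}.

We divide the mixed walls into three groups.
\begin{enumerate}[label=(\roman*)]
\item \emph{More than $d$ sides.} The interior of such a wall contains at least $d-1$ open fans within distance $d\Delta$ of $B$. An open fan is a branch point interior to only one wall. So the number $a$ of these walls is at most $(2+o(1))N/(d-1)$.

\item \emph{At most $d$ sides, exactly one of them foreign.} If the wall is not part of a special seam, its native sides are all standard. The foreign side is then parallel to a standard side, and its length is a signed sum of fewer than $d$ standard lengths. This leaves boundedly many classes of alike sides, each with at most $M$ members. So there are at most $C_db$ such walls. The other walls in this group lie in at most $C_db$ special seams. In total, the number $v_0$ of islands having a side in a wall of this group is at most $C_db$.

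\item \emph{At most $d$ sides, at least two of them foreign.} Let $c$ be the number of these walls. We bound $c$ by planarity.
\end{enumerate}

The graph with a node for each tile, a node for each wall, and an edge for each side is planar. Contract each island, together with its pure walls, to one node. Keep these $v$ nodes, the $b$ foreign tiles, and the walls of groups (i) and (iii). Keep one edge for each incident pair of an island and a wall, and let $E$ be the number of these edges. Also keep every edge from a wall of group (iii) to a foreign tile. There are at least $2c$ of those.

Two kept edges can be parallel only if they join a wall to two sides of one foreign tile $T$. They then form a closed curve that splits $T$ in two. Each part has a side off the line of the wall, and across that side lies another tile. So the curve encloses a tile other than $T$, and hence a kept node. Thus no bounded face of our bipartite plane multigraph is an empty bigon. Euler's formula gives
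\[
  E+2c\le2(a+c+v+b),\qquad\text{that is,}\qquad E\le2(a+b+v).
\]
On the other hand, $E\ge3(v-v_0)$. Hence $v\le2a+2b+3v_0$, and
\[
  c\le E\le6(a+b+v_0).
\]

So there are at most $7a+C_db$ mixed walls outside special seams, each with at most two ends. The fans in the second case therefore have frequency at most $28/(d-1)+C_d\delta_n$. Take the limit in $n$, and then let $d\to\infty$.
\end{proof}

\subsection{Large Fans}

For a standard corner $c$, consider the limit frequency of its exposed copies that lie in fans of more than $d$ corners. As $d\to\infty$, this quantity decreases to some $g_c\ge0$.

\begin{lemma}\label{lem:fans}
Every $g_c$ is zero.
\end{lemma}

\begin{proof}
Write $\alpha_\calQ(c)$ for the angle at $c$ in a list $\calQ$ of type $\Theta$. For $d\ge2$, fans of more than $d$ corners have frequency at most $6/d$. Each contains at most $2\pi/\alpha_{\calP_n}(c)$ copies of $c$. So $g_c>0$ implies $\lim\alpha_{\calP_n}(c)=0$, and thus
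\begin{equation}\label{eq:tiny}
  \lim\sum_c g_c\,\alpha_{\calP_n}(c)=0.
\end{equation}

Let $z_c$ be the limit frequency of exposed copies of $c$. For each finite cyclic or linear sequence $w$ of standard corners, let $f_w$ be the limit frequency of fans of exposed corners that spell $w$. Let $w(c)$ count the occurrences of $c$ in $w$. By Lemma~\ref{lem:isolate},
\[
  z_c=g_c+\sum_w f_w\,w(c).
\]
If $f_w>0$, then the angle sum $A_w\in\{\pi,2\pi\}$ of $w$ is a consequence of $\Theta$.

Now take any $\calQ$ of type $\Theta$. For each good tile, the exterior angles of the corresponding polygon of $\calQ$ sum to $2\pi$. Split this sum into exposed corners and interiors of special seams, and average using the limit frequencies. A kind of seam and its reverse have equal frequencies, and by (T2) they contribute opposite amounts. The seams therefore cancel, leaving
\[
  2\pi=\sum_c z_c\bigl(\pi-\alpha_\calQ(c)\bigr)
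  =\sum_w f_w\bigl(|w|\pi-A_w\bigr)+\sum_c g_c\bigl(\pi-\alpha_\calQ(c)\bigr).
\]
The series converges because $\sum_wf_w|w|\le\sum_cz_c$. So $\sum_cg_c\alpha_\calQ(c)$ is the same for every $\calQ$ of type $\Theta$, including almost all $\calP_n$. By \eqref{eq:tiny} it is zero. All angles are positive, so every $g_c$ vanishes.
\end{proof}

\subsection{The Limit Pattern}

Call a tile \defn{$d$-regular} if it is good, has at most $d$ branch points, and each of its exposed corners lies in a fan of at most $d$ corners, all on good tiles. By Lemmas~\ref{lem:euler} and~\ref{lem:good}--\ref{lem:fans}, the limit frequency of tiles that are not $d$-regular tends to $0$ as $d\to\infty$.

Two good tiles are \defn{linked} if they have consecutive exposed corners in a fan. A tile has at most $2p$ links. For each $r\ge0$, choose $d_r$ so that the tiles that are not $d_r$-regular have limit frequency below $2^{-r-2}(2p+1)^{-r}$. The tiles within $r$ links of them then have limit frequency below $2^{-r-2}$. These bounds sum to less than $1$. So for every $r$, almost every $\calT_n$ has a tile with the following property: for each $r'\le r$, all tiles within $r'$ links of it are $d_{r'}$-regular. Root $\calT_n$ at such a tile, with $r\le n$ as large as possible.

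For each tile, record its prototile, its special seams, and the neighbors of each exposed corner in its fan. The record within $r$ links of the root has finitely many possibilities, so it is constant for almost all $n$. These records fit together into a connected \defn{pattern} $\Pi$. Every finite part of $\Pi$ occurs in almost all $\calT_n$. Each tile of $\Pi$ is represented there by a $d$-regular tile, for some $d$ independent of $n$.

The free sides of $\Pi$ are joined into rows by open fans. At an end of a row, the neighboring corner in the fan starts another row, which we call \defn{opposite}.

\begin{lemma}\label{lem:pattern}
Let $\calQ$ have type $\Theta$, and measure angles and lengths in $\calQ$.
\begin{enumerate}[label=(\alph*),nosep]
\item Every fan of $\Pi$ is finite. Its angles sum to $2\pi$ if it is closed, and to $\pi$ if it is open.
\item A finite row has the same opposite row at both ends. That row is finite and has the same total length.
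\end{enumerate}
\end{lemma}

\begin{proof}
Regularity makes each fan finite. The fan occurs in almost all $\calT_n$, so its angle relation follows from $\Theta$.

A finite row occurs in almost all $\calT_n$ as one bank of a wall. Each junction between sides on the other bank is a branch point on a tile of our row. By regularity, the other bank therefore has boundedly many sides. Starting from one end and passing through its open fans, we find all of it in $\Pi$. The two banks have equal length for almost all $n$, so this relation also follows from $\Theta$.
\end{proof}

\subsection{Rebuilding a Tiling}

\begin{proof}[Proof of Proposition~\ref{prop:sequence}]
Let $\calQ$ have type $\Theta$. For each tile of $\Pi$, take a copy of the corresponding polygon of $\calQ$. Glue the special seams using the congruences (T2). Glue opposite rows by arclength, starting from a common end. Lemma~\ref{lem:pattern}(b) shows that this is consistent for finite rows. It also shows that a row with exactly one end is opposite to another row with exactly one end. Only rows with no ends remain unglued. Take a mirror image of the entire construction, and glue each of these rows to its image. Call the result $S$.

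The surface $S$ is flat. Along a seam, the two angles are complementary. At an interior point of a row, each bank contributes angle $\pi$, from either a side or an open fan. At a closed fan, the total angle is $2\pi$. The junctions on the two banks of a wall may interleave differently than in $\calT_n$, which does not affect these sums.

The surface is also complete. Choose $\eta>0$, smaller than every side length, so that each corner of each polygon in $\calQ$ has a circular sector of radius $\eta$ as a neighborhood. Each closed fan then contains a disc of radius $\eta$, and each open fan contains a half-disc of radius $\eta$. So, outside these neighborhoods of its ends, every row has a flat collar whose width is bounded below in terms of $\calQ$. The apex of an open fan is at least $\eta$ from the ends of the row passing through it. There are only finitely many kinds of special seam. Hence all points of $S$ have Euclidean disc neighborhoods of one common radius.

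By the Killing--Hopf theorem, a simply connected complete flat surface is isometric to the Euclidean plane. So the universal cover of a component of $S$ containing the original tiles is the plane, tiled by copies of the polygons in $\calQ$ and possibly their mirror images. The rows with no ends lift to disjoint lines. Cutting along these lines gives a plane, half-plane, or strip tiled by $\calQ$ without reflections. If only translations are allowed, then by (T2) and (T4) every gluing inside this region is a translation.

In the case of a strip, its translates tile the plane. In the case of a half-plane, $\calQ$ covers arbitrarily large discs, so it tiles the plane by compactness \cite[Section~3.8]{GS}. Thus $\Theta$ is sound.
\end{proof}

\section{Three Free Edges for One Prototile}\label{sec:three}

With one prototile, the combination in Lemma~\ref{lem:integer} is an integer, and in an edge-to-edge tiling there is no error term. This gives the explicit bound.

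\begin{proof}[Proof of Theorem~\ref{thm:three}]
Treat $P$ and its mirror image as two prototiles, and add the frequencies in the given tiling to those in its mirror image. Each prototile now has frequency $1$, so $\sum_t h(s,t)=1$ for every side $s$. The angle count of Lemma~\ref{lem:euler} is unaffected by corners of angle $\pi$. It shows that directed matches ending at a branch point have total frequency at most $12$.

Partition the darts into classes by the equivalence relation generated by $s^+\sim t^-$ whenever $h(s,t)>0$. Darts in a class have equal lengths, and reversing all darts of a class gives a class. Let $\tau(x)$ be the left turn at the end of a dart $x$. For a match $(s,t)$ we have $\tau(s^+)\ge\tau(t^-)$, with strict inequality exactly when the match ends at a branch point. So for every class $D$ and real number $y$,
\[
  \#\{s^+\in D:\tau(s^+)\ge y\}-\#\{t^-\in D:\tau(t^-)\ge y\}
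  =\sum_{\substack{s^+,\,t^-\in D\\ \tau(s^+)\ge y>\tau(t^-)}}h(s,t).
\]
Call $D$ \defn{terminal} if $\tau$ is not constant on it. In that case the right side is positive for some $y$. It is an integer, so it is at least $1$. Hence there are at most $12$ terminal classes.

Suppose that $D$ is not terminal. For each dart of $D$, take the other dart arriving at the same corner, and let $D'$ be the resulting set. Each match of positive frequency in $D$ continues past this corner to a match in $D'$. For each side involved, these continuations have total frequency $1$, so they are all of its matches of positive frequency. Thus $D'$ is a class, and it is not terminal either.

Cut the boundary at the corners whose arriving darts lie in terminal classes. Such corners exist because branch points have positive frequency. The cuts on the two prototiles are mirror images. Along an arc, the class of any one dart determines the classes of all the others, and hence all lengths and turns. So the terminal class at the end of a directed arc determines that arc up to an orientation-preserving motion. A congruence class $\gamma$ gives $4/|\mathrm{Sym}(\gamma)|$ such directed shapes, by reversal and reflection, and all of them occur. Therefore $\sum_\gamma4/|\mathrm{Sym}(\gamma)|\le12$, which is (b).

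Finally, the tiling contains arbitrarily large discs with no match of frequency zero. A limit of these patches is an edge-to-edge tiling that uses only matches of positive frequency. In it, every match extends along whole arcs, which is (a).
\end{proof}

\section{What Remains Open}\label{sec:open}

We have not determined whether tiling by one unrestricted simple polygon, or by two or three under translations, is decidable. Theorem~\ref{thm:main} shows that a proof of undecidability would have to repeat side lengths unboundedly often. Theorem~\ref{thm:three} shows that, for one tile and edge-to-edge tilings, the boundary would have to be a word in a few arcs. It does not bound the length of that word, and for a plain polyomino all the arcs may be unit segments.

The bound on repetitions enters at two points. In Lemmas~\ref{lem:long} and~\ref{lem:good}, it limits the long contacts that occur often. In Lemma~\ref{lem:isolate}, it prevents a rare tile from being lined with common ones. The staple tiles of \cite{DL3,Stade} rely on exactly this kind of lining, so an unrestricted algorithm for one polygon would need to use the congruence of the rare and common tiles.

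It is also open whether the finite list in Theorem~\ref{thm:types} can be found for one prototile. No single procedure computes it from $M$ in general, since that would decide Wang tiling.

\begin{thebibliography}{99}\setlength{\itemsep}{0pt}

\bibitem{BN} D. Beauquier and M. Nivat. On translating one polyomino to tile the plane. \emph{Discrete \& Computational Geometry} 6 (1991), 575--592.

\bibitem{Berger} R. Berger. The undecidability of the domino problem. \emph{Memoirs of the AMS} 66 (1966).

\bibitem{Calegari} D. Calegari. Faces of the scl norm ball. \emph{Geometry \& Topology} 13 (2009), 1313--1336.

\bibitem{DL3} E. D. Demaine and S. Langerman. Tiling with three polygons is undecidable. In \emph{Symposium on Computational Geometry}, 2025.

\bibitem{DLcube} E. D. Demaine and S. Langerman. Tiling 3D space by (translates of) a single polycube is undecidable. arXiv:2610.12392, 2026.

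\bibitem{DLdisc} E. D. Demaine and S. Langerman. Tiling the plane by a single disconnected polyomino is undecidable. arXiv:2612.35666, 2026.

\bibitem{GBN} D. Girault-Beauquier and M. Nivat. Tiling the plane with one tile. In \emph{Topology and Category Theory in Computer Science}. Oxford University Press, 1991.

\bibitem{Golomb} S. W. Golomb. Tiling with sets of polyominoes. \emph{Journal of Combinatorial Theory} 9 (1970), 60--71.

\bibitem{GS} B. Gr\"unbaum and G. C. Shephard. \emph{Tilings and Patterns}. W. H. Freeman, 1987.

\bibitem{HK} H. Heesch and O. Kienzle. \emph{Fl\"achenschluss}. Springer, 1963.

\bibitem{Mann} C. Mann. Heesch's tiling problem. \emph{American Mathematical Monthly} 111 (2004), 509--517.

\bibitem{Ollinger} N. Ollinger. Tiling the plane with a fixed number of polyominoes. In \emph{Language and Automata Theory and Applications}, 2009.

\bibitem{Rao} M. Rao. Exhaustive search of convex pentagons which tile the plane. arXiv:1708.00274, 2017.

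\bibitem{Spectre} D. Smith, J. S. Myers, C. S. Kaplan, and C. Goodman-Strauss. A chiral aperiodic monotile. \emph{Combinatorial Theory} 4 (2024). arXiv:2305.17743.

\bibitem{Stade} J. Stade. Two tiling is undecidable. arXiv:2506.11628, 2025.

\bibitem{YS} Yang and Shen. Undecidability of tiling the plane by translations of two tiles. arXiv:2612.28486, 2026.

\end{thebibliography}

\end{document}
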